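\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}

\title{Exponentially Convergent Multidomain Spectral Method\\
for the Nonlinear Helically Reduced Wave Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the 2--dimensional and 3--dimensional helically reduced wave
equation (HRWE) on a two center domain, with the nonlinear term used in
scalar models of binary inspiral. Lau and Price observed in experiments that
this mixed--type problem can be solved to spectral accuracy. We present a
multidomain spectral method for which such accuracy is proved. For the linear
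equation the method is stable at every truncation, uniformly in the outer
radius, and its preconditioned matrices have condition numbers bounded
independently of the polynomial degrees. For the nonlinear equation, with
analytic data of any size and any coupling outside a discrete set, we show
that solutions exist and are analytic across the light cylinder. Moreover,
every numerical solution lies exponentially close to an exact one. Neither
uniqueness nor nondegeneracy is assumed. With exact outgoing conditions the
sources may move at any speed below that of light. When their speed is less
than half that of light, no defocusing coupling is excluded.
\end{abstract}

\section{Introduction and preliminaries}

\subsection{Scalar model for the periodic standing wave approximation}

Two compact bodies which complete many orbits before their separation changes
appreciably generate a field that rotates almost rigidly. The periodic
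standing wave (PSW) approximation takes this rotation to be exact, so that the
field depends on time and azimuth only through $\varphi=\phi-\Omega t$. An
evolution problem is thereby traded for a boundary value problem. In $d=2$ or
$d=3$ space dimensions, with unit wave speed, the scalar model
\cite{WKP,LP07} is
\begin{equation}\label{hrwe}
L\psi+\eta h(\psi)=g,\qquad
L=\nabla^2-\Omega^2\partial_\varphi^2,\qquad
h(\psi)=\frac{\psi^5}{\psi^4+\psi_0^4},
\end{equation}
where $\eta$ is real and $\psi_0>0$. The operator $L$ is elliptic inside the
light cylinder, of radius $1/\Omega$, and hyperbolic outside it.

We pose Eq.~(\ref{hrwe}) on $\cD=\{r<R\}\setminus O$. The ``holes'' $O$ are two
disjoint closed balls, although any positive number of them would do. On
$\partial O$ we prescribe $\psi=\alpha$. At $r=R$ we impose either the exact
outgoing condition or the homogeneous Sommerfeld condition, both recalled in
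Sec.~\ref{sec:bc}. We choose the unit of length so that $O\subset\{r<1\}$, and
throughout we assume
\begin{equation}\label{standing}
0<\Omega<1\ \ \text{(exact condition)},\qquad
0<\Omega\le\tfrac12\ \ \text{(Sommerfeld condition)},\qquad
1/\Omega\le R<\infty .
\end{equation}
For holes centered in the orbital plane, a unit of length with $\Omega<1$
exists precisely when the holes lie inside the light cylinder. In 2d we keep
the convention of Ref.~\cite{LP07} which removes the logarithmic monopole: the
geometry is symmetric under $\mathbf{x}\to-\mathbf{x}$, and data, solutions,
and test functions are odd. In 3d no symmetry is assumed.

By a solution we mean a real $\psi\in H^1(\cD)$ which satisfies
Eq.~(\ref{hrwe}) as a distribution, has trace $\alpha$, and obeys the outer
condition in each angular mode. A solution is \emph{nondegenerate} if
$L\phi+\eta h'(\psi)\phi=0$, with homogeneous boundary conditions, forces
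$\phi=0$. ``Analytic on a closed set'' means real analytic in a neighborhood
of that set.

\subsection{Multidomain spectral method and main result}

The unit circle or sphere $S$ divides $\cD$ into an inner region
$D=\{r<1\}\setminus O$ and an outer annulus or shell $A=\{1<r<R\}$, which we
call the shell in either dimension. As in Ref.~\cite{LP07}, the change of type
occurs only in $A$. We cover $D$ by curved subdomains carrying polynomials of
degree $p$. On $A$ we retain the angular modes of degree $\ell\le M$ and remove
the outgoing phase. Each mode is then represented by one known homogeneous
solution plus a polynomial of degree $N$ in $1/r$. Section~\ref{sec:method}
gives the resulting equations. We write $\bn=(p,M,N)$ and $n=\min(p,M,N)\ge1$.
No relation between $p$, $M$, and $N$ is required.

\begin{theorem}\label{thm:main}
There is a set $\Sigma\subset\mathbb{R}\setminus\{0\}$, without finite
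accumulation points and independent of $g$, $\alpha$, and $\psi_0$, with the
following properties. If $\Omega\le\frac12$, then $\Sigma\subset(0,\infty)$. If
$\eta\notin\Sigma$, $g$ is analytic on $\overline{\cD}$, and $\alpha$ is
analytic on $\partial O$, then:
\begin{itemize}
\item[i.] The boundary value problem has a solution, and every solution is
analytic on $\overline{\cD}$.
\item[ii.] There are $C,c,n_0>0$ such that for $n\ge n_0$ the discrete
equations have a solution, and for every discrete solution $\psi_\bn$ there is
an exact solution $\psi$ with
\begin{equation}\label{mainest}
\|\psi-\psi_\bn\|_{H^1(D)}+\|\psi-\psi_\bn\|_{H^1(A)}\le Ce^{-cn}.
\end{equation}
\item[iii.] Conversely, for each nondegenerate solution $\psi$ and all large
$n$ there is a discrete solution obeying an estimate of the form
(\ref{mainest}).
\end{itemize}
For $\eta=0$ the exact and discrete solutions are unique, and $n_0=1$.
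\end{theorem}

The nonlinear experiment of Ref.~\cite{LP07} has holes of radius 1 centered at
$(\pm2,0)$, with $\Omega=0.1$, $R=50$, and $\eta=-10$. Taking $4.5$ as the unit
of length gives $\Omega=0.45$ and leaves $\eta$ negative. That boundary value
problem is therefore covered by the theorem.

\subsection{Brief review of earlier work}

Lau and Price \cite{LP07} solved the linear and nonlinear 2d HRWE by a
Chebyshev tau method with integration preconditioning \cite{CHHT}. They later
treated the linear 3d HRWE on a two center domain \cite{LP12}. Their evidence
for convergence is numerical. On the analytic side, Torre \cite{Torre1} proved
well--posedness of the linear 2d problem on a concentric annulus by means of
Friedrichs' symmetric positive systems. For a ball in any dimension he proved
uniqueness up to constants under a Sommerfeld condition \cite{Torre2}.
Bi\v{c}\'ak and Schmidt \cite{BS} obtained linear solutions on the whole space
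from retarded potentials. These three analyses allow neither off--center holes
nor a nonlinear term. We know of no earlier convergence theorem for a
discretization of the two center problem, even in the linear case.

Several of our tools come from the Helmholtz equation. Coupling through a
Dirichlet--to--Neumann map follows Keller and Givoli \cite{KG}, and the
inequalities we need for its exact outgoing symbol are known \cite{CWM}.
Polynomials in $1/r$ times an outgoing phase are the trial functions of
infinite element methods \cite{Astley}. Our radial test function is the
multiplier of Morawetz and Ludwig \cite{ML}, a relative of which appears in
Ref.~\cite{Torre2}. Shen and Wang \cite{SW} used multipliers within polynomial
spaces, and Moiola and Spence \cite{MS} built coercive formulations from them.
The latter idea has since been applied to the wave and Tricomi equations
\cite{BM,PIMS}. Our radial scheme also resembles the time stepping of
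Walkington \cite{Walk}.

For nonlinear problems, the approximation of nondegenerate solutions is
classical \cite{BRR}. To dispense with nondegeneracy we use a reduction to
finitely many low modes, of the kind found in Ref.~\cite{HR}, followed by the
\L ojasiewicz inequality \cite{Loj}. The pairing of a finite--dimensional
reduction with inequalities of this type goes back to Simon \cite{Simon}.

\section{Outer shell and outer boundary conditions}\label{sec:outer}

We begin with the shell, since the estimates derived here are what allow the
inner region to be treated as a coercive elliptic problem. All constants in
this section are independent of $R$ and of the mode.

\subsection{Mode equations for the 2d and 3d HRWE}

Let $Y_j\propto e^{\rmi m\varphi}$, with $j=(\ell,m)$, be the orthonormal
harmonics on $S$. In 2d we put $\ell=|m|$, and parity excludes $m=0$. Define
\begin{equation}
k=m\Omega,\qquad \mu=\ell(\ell+d-2),\qquad
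\nu=\ell+\tfrac12(d-2),\qquad \lambda=\nu^2-\tfrac14 .
\end{equation}
Then $k^2\le\Omega^2\mu$, $\lambda\ge0$, and $\mu-\frac14\le\lambda\le\mu\le\nu^2$.
For the linear equation $L\psi=G$ the modes obey
\begin{equation}\label{moder}
r^{1-d}\partial_r(r^{d-1}\partial_r\psi_j)-(\mu r^{-2}-k^2)\psi_j=G_j .
\end{equation}
We set $s=1/r$ and $\sigma=1/R$, and substitute
\begin{equation}\label{subst}
u_j(s)=r^{(d-1)/2}e^{-\rmi k(r-1)}\psi_j(r),\qquad
F_j(s)=r^{(d+3)/2}e^{-\rmi k(r-1)}G_j(r).
\end{equation}
With a prime for $d/ds$, Eq.~(\ref{moder}) becomes
\begin{equation}\label{modes}
\cL_ju_j\equiv(s^2u_j')'-2\rmi ku_j'-\lambda u_j=F_j,\qquad \sigma<s<1 .
\end{equation}
We write $\hat\psi_j=\psi_j(1)=u_j(1)$ for the coefficients of the trace on
$S$, and $\|\cdot\|$ for the norm of $L^2(\sigma,1)$. Note that
$\sum_j\|F_j\|^2=\|rG\|^2_{L^2(A)}$. Our norms for the field are
\begin{equation}\label{norms}
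\|u\|_j^2=\|su'\|^2+\nu^2\|u\|^2,\qquad
\|\psi\|_X^2=\|\psi\|^2_{H^1(D)}+\sum_j\|u_j\|_j^2 .
\end{equation}
Because $|k|\le\nu$, for fixed $R$ the second is equivalent to the usual norm
on $X=H^1(D)\times H^1(A)$.

For a solution of $\cL_ju=0$, direct differentiation shows that
$\Theta=s^2|u'|^2-\lambda|u|^2$ satisfies
\begin{equation}\label{Theta}
\Theta'=-2s|u'|^2,\qquad (s\Theta)'=-s^2|u'|^2-\lambda|u|^2 .
\end{equation}
The wave number $k$ has dropped out, so these identities take no notice of the
change of type.

\subsection{Common form for the outer boundary conditions}\label{sec:bc}

Both outer conditions of Ref.~\cite{LP07} can be written as
\begin{equation}\label{bc}
u_j'(\sigma)=\tau u_j(\sigma).
\end{equation}
The Sommerfeld condition $[\partial_r-\Omega\partial_\varphi+(d-1)/(2r)]\psi=0$
is $\tau=0$. The exact condition is $\tau=W'(\sigma)/W(\sigma)$, where $W$ is
the outgoing solution of $\cL_jW=0$. For $k>0$,
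\begin{equation}
W(s)=V_\nu(k/s),\qquad
V_\nu(z)=\sqrt{\pi z/2}\;e^{-\rmi(z-\nu\pi/2-\pi/4)}H^{(1)}_\nu(z).
\end{equation}
Reversing the sign of $k$ conjugates $W$. For $k=0$, which occurs only in 3d,
$W=s^\ell$.

If $k\ne0$, Hankel's expansion gives $W\to1$ and $W'=O(1)$ as $s\to0$. Thus
$\Theta(0^+)\le0$ for $W$, as is also true when $k=0$. By Eq.~(\ref{Theta}),
$\Theta\le0$ for all $s>0$. Further, $z|H_\nu^{(1)}(z)|^2$ is positive and
decreasing on $z>0$ when $\nu>\frac12$ (Ref.~\cite{Watson}, \S13.74), and
hence $|W|$ is positive and nondecreasing in $s$. For either outer condition
we conclude that
\begin{equation}\label{tau}
\sigma|\tau|\le\sqrt\lambda,\qquad \re\tau\ge0 .
\end{equation}

\subsection{Homogeneous modes}

Let $u\not\equiv0$ satisfy $\cL_ju=0$ and Eq.~(\ref{bc}). By
Eqs.~(\ref{Theta}) and (\ref{tau}), $\Theta\le0$ on $[\sigma,1]$. Were
$u(1)=0$, then $u'(1)$ would vanish too, which is impossible. We may therefore
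define $E_j=u/u(1)$, and
\begin{equation}\label{Ebound}
s|E_j'|\le\sqrt\lambda\,|E_j| .
\end{equation}
For the exact condition $E_j=W/W(1)$, which in 3d is a polynomial in $s$ of
degree $\ell$. In general $E_j$ is an explicit combination of Hankel functions
or of powers. The mode $\psi_j$ which corresponds to $E_j$ has radial
derivative
\begin{equation}\label{Lambda}
\Lambda_j=\rmi k-\tfrac12(d-1)-E_j'(1)
\end{equation}
at $r=1$.

\begin{lemma}\label{lem:lift}
We have $|\Lambda_j|\le2(\ell+1)$ and $\|E_j\|_j^2\le C\nu$, where $C$ depends
only on $\Omega$.
\end{lemma}

\begin{proof}
The first bound follows from Eq.~(\ref{Ebound}). Let
$I(s)=\int_\sigma^s|E_j|^2$. By Eq.~(\ref{Ebound}) it suffices to show that
$I(1)\le C/\nu$. If $\lambda=0$ then $E_j=1$ and this is clear. Otherwise we
integrate the second identity in Eq.~(\ref{Theta}) and use $\Theta(\sigma)\le0$
to get $I\le s|E_j|^2=sI'$. Thus $I(s)/s$ is nondecreasing, and
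\begin{equation}\label{Ibound}
I(1)\le1,\qquad (1-s_0)I(1)\le\int_{s_0}^1|E_j|^2\,ds\quad(\sigma\le s_0<1).
\end{equation}
The first inequality handles any bounded range of $\nu$.

Fix $1<b_1<b_2<1/\Omega$. For $\nu$ large, $\lambda r^{-2}-k^2\ge c\nu^2$ on
$1\le r\le b_2$. The function $\chi=e^{\rmi k(r-1)}E_j$ obeys
$\chi_{rr}=(\lambda r^{-2}-k^2)\chi$, so $P=|\chi|^2=|E_j|^2$ satisfies
$P_{rr}\ge2c\nu^2P$ there. Take a smooth $\zeta(r)\ge0$ equal to 1 on $[1,b_1]$
and to 0 near $b_2$. Then
\[
2c\nu^2\int_1^{b_1}P\,dr\le\int_1^{b_2}\zeta P_{rr}\,dr
=-P_r(1)+\int_1^{b_2}\zeta_{rr}P\,dr\le2\nu+C,
\]
by Eq.~(\ref{Ebound}) and $I(1)\le1$. Equation~(\ref{Ibound}) with $s_0=1/b_1$
now gives $I(1)\le C/\nu$.
\end{proof}

We also need the sign of $\re\Lambda_j$. The next lemma includes a mass term
$\kappa^2$, which will be used to locate the set $\Sigma$.

\begin{lemma}\label{lem:sign}
Let $\Omega\le\frac12$ and $\kappa\ge0$. Suppose that $y(r)$ obeys either outer
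condition and
\[
r^{1-d}(r^{d-1}y_r)_r=q(r)y,\qquad q(r)=\mu r^{-2}+\kappa^2-k^2,\qquad 1\le r\le R .
\]
Then $\re(y_r\bar y)\le0$ at $r=1$.
\end{lemma}

\begin{proof}
Suppose not, and normalize $y(1)=1$. The flux $Q=r^{d-1}\re(y_r\bar y)$
satisfies $Q(1)>0$ and $Q_r=r^{d-1}(|y_r|^2+q|y|^2)$, while $Q(R)\le0$ by
Eq.~(\ref{tau}). So $q$ is negative somewhere. It follows that $\mu>0$, and
that $q$ decreases from $q(1)>0$ to a zero at some $r=1/x<R$. There
\[
\kappa^2=k^2-\mu x^2,\qquad\text{whence}\qquad x\le\Omega\le\tfrac12 .
\]
On $[1,1/x]$ we have $Q>0$, and so $|y|\ge1$.

Now put $u=r^{(d-1)/2}e^{-\rmi k(r-1)}y$. Then $|u|^2\ge r$ on $[1,1/x]$, and
$\re u_r(1)>\frac12$. Since $u_{rr}+2\rmi ku_r=(\lambda r^{-2}+\kappa^2)u$, the
quantity $\Phi=|u_r|^2-(\lambda r^{-2}+\kappa^2)|u|^2$ has derivative
$\Phi_r=2\lambda r^{-3}|u|^2$. Equation~(\ref{tau}) gives $\Phi(R)\le0$.
Therefore
\[
\tfrac14-\lambda-\kappa^2<\Phi(1)\le-2\lambda\int_1^{1/x}r^{-2}\,dr=-2\lambda(1-x).
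\]
Using $\lambda\ge\mu-\frac14$ and $0\le1-2x\le1$, we find
\[
\mu(1-2x)\le\tfrac14+\lambda(1-2x)<k^2-\mu x^2\le\mu(\Omega^2-x^2).
\]
This says that $1-x<\Omega$, contrary to $x\le\Omega\le\frac12$.
\end{proof}

Under the assumptions (\ref{standing}) we now have
\begin{equation}\label{sign}
\re\Lambda_j\le0\qquad\text{for every }j .
\end{equation}
For the Sommerfeld condition this is Lemma~\ref{lem:sign} with $\kappa=0$. For
the exact condition it follows from Eq.~(\ref{Lambda}) and the monotonicity of
$|W|$.

\subsection{Inhomogeneous modes}

Let $U=\{v\in H^2(\sigma,1):v(1)=0\}$. For $v\in U$,
\begin{equation}\label{hardy}
\|v\|\le2\|sv'\|,\qquad \sigma^{1/2}|v(\sigma)|\le\|sv'\| .
\end{equation}
The first inequality follows from
$\|v\|^2=-\sigma|v(\sigma)|^2-2\re\int sv'\bar v\,ds$, and the second from the
Cauchy--Schwarz inequality. We test Eq.~(\ref{modes}) against $sv'$ and enforce
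Eq.~(\ref{bc}) with a penalty, thereby obtaining the form
\begin{equation}\label{bform}
b_j(u,v)=\int_\sigma^1(\cL_ju)\,s\bar v'\,ds
+\sigma^3\big[u'(\sigma)-\tau u(\sigma)\big]\bar v'(\sigma).
\end{equation}
When $u=v$, the term containing $k$ is purely imaginary. The other two terms
in the integral give
\[
2\re\int(s^2v')'s\bar v'\,ds=\|sv'\|^2+\big[s^3|v'|^2\big]_\sigma^1,\qquad
-2\re\int sv\bar v'\,ds=\|v\|^2+\sigma|v(\sigma)|^2 .
\]
Completing the square at $s=\sigma$, we reach the identity
\begin{align}
[v]_j^2\equiv2\re b_j(v,v)
={}&\|sv'\|^2+\lambda\|v\|^2+|v'(1)|^2\nonumber\\
&+\sigma^3|v'(\sigma)-\tau v(\sigma)|^2
+\sigma(\lambda-\sigma^2|\tau|^2)|v(\sigma)|^2 .\label{coercive}
\end{align}
By Eq.~(\ref{tau}) every term is nonnegative, so $[\cdot]_j$ is a norm on $U$.
Equations~(\ref{tau}) and (\ref{hardy}) then yield
\begin{equation}\label{controls}
\|v\|_j\le\sqrt2\,[v]_j,\qquad |v'(1)|\le[v]_j,\qquad
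\sigma^{3/2}|v'(\sigma)|\le(1+\sqrt\lambda)[v]_j .
\end{equation}
Consequently $|b_j(z,v)|\le\|z\|_{j,*}[v]_j$, in terms of the residual norm
\begin{equation}
\|z\|_{j,*}=\|\cL_jz\|+(1+\sqrt\lambda)\,\sigma^{3/2}|z'(\sigma)-\tau z(\sigma)| .
\end{equation}
Taking $v=z$ shows that $[z]_j\le2\|z\|_{j,*}$ on $U$.

It follows that the two--point problem (\ref{modes}), (\ref{bc}) has at most
one solution in $U$, and hence exactly one. We call it $w_j$. It obeys
$[w_j]_j\le2\|F_j\|$. The solution with prescribed trace $\hat\psi_j$ satisfies
\begin{equation}\label{split}
u_j=\hat\psi_jE_j+w_j,\qquad
\partial_r\psi_j(1)=\Lambda_j\hat\psi_j-w_j'(1),\qquad
\|u_j\|_j\le C\big(\nu^{1/2}|\hat\psi_j|+\|F_j\|\big).
\end{equation}

\section{Spectral approximation of the HRWE}\label{sec:method}

This section defines the method, first for the linear equation $L\psi=G$ and
then for the nonlinear model. All integrals are taken to be evaluated exactly.

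\subsection{Sparse formulation on the outer shell}

Let $U_N\subset U$ consist of the polynomials of degree at most $N$ which
vanish at $s=1$. We determine $w_j^N\in U_N$ by
\begin{equation}\label{radial}
b_j(w_j^N,v)=\int_\sigma^1F_j\,s\bar v'\,ds\qquad\text{for all }v\in U_N .
\end{equation}
By Eq.~(\ref{coercive}) this system is nonsingular for every $N\ge1$, whether
or not the waves are resolved. The exact $w_j$ satisfies the same equations.
So for any $v\in U_N$ we have $b_j(w_j^N-v,w_j^N-v)=b_j(w_j-v,w_j^N-v)$, which
implies $[w_j^N-v]_j\le2\|w_j-v\|_{j,*}$. The choice $v=0$ and the triangle
inequality give
\begin{equation}\label{radialest}
[w_j^N]_j\le2\|F_j\|,\qquad
[w_j-w_j^N]_j\le4\min_{v\in U_N}\|w_j-v\|_{j,*} .
\end{equation}

The system is also sparse. Let $P_i$ be the Legendre polynomials on
$[\sigma,1]$, and take as unknowns the Legendre coefficients of $u'$, where
$u=w_j^N$. For $v'=P_{i+1}-P_{i-1}$ with $1\le i\le N-2$, the function $v'$
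vanishes at both ends and $v''\propto P_i$. Integration by parts gives
\[
b_j(u,v)=-\int_\sigma^1\big[s^3u'v''+(s^2+2\rmi ks)u'v'+\lambda suv'\big]ds,
\]
which involves only the coefficients numbered $i-3,\dots,i+3$. The matrix thus
has seven diagonals, together with two full rows arising from $v'=1$ and
$v'=s$.

\subsection{Inner region}

We suppose that $D$ is divided into finitely many subdomains, each the image
of $[-1,1]^d$ under an analytic diffeomorphism, as in the usual cubed--sphere
constructions. Neighbors meet in whole faces, edges, or vertices. There their
parametrizations agree up to a symmetry of the cube. Let
$V=\{v\in H^1(D):v=0\text{ on }\partial O\}$. Let $V_p\subset V$ consist of the
continuous functions which on each subdomain are polynomials of degree at most
$p$ in each reference coordinate.

Interpolation at Gauss--Lobatto points preserves continuity and the boundary
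condition. It converges in $H^1$ for smooth functions. For continuous
functions which are analytic on each closed subdomain, its $H^1$ error is
$O(e^{-cp})$ \cite{CHQZ}. We incorporate the Dirichlet data through a fixed
extension $\tilde\alpha\in H^1(D)$. When $\alpha$ is analytic, we take
$\tilde\alpha$ continuous and analytic on each closed subdomain. The harmonic
extension which vanishes on $S$ is one such choice.

Define
\begin{equation}
a(\psi,v)=\int_D\big(\nabla\psi\cdot\nabla\bar v
-\Omega^2\partial_\varphi\psi\,\partial_\varphi\bar v\big),\qquad
a_M(\psi,v)=a(\psi,v)-\sum_{\ell\le M}\Lambda_j\hat\psi_j\overline{\hat v_j},
\end{equation}
where $M=\infty$ is allowed. The trace and Poincar\'e inequalities provide a
constant $C_D$ with
$\sum_j(\ell+1)|\hat v_j|^2\le C_D\|\nabla v\|^2_{L^2(D)}$ on $V$. Since
$|\partial_\varphi v|\le|\nabla v|$ in $D$, Eq.~(\ref{sign}) and
Lemma~\ref{lem:lift} give, for $u,v\in V$ and every $M$,
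\begin{equation}\label{inner}
\re a_M(v,v)\ge(1-\Omega^2)\|\nabla v\|_{L^2(D)}^2,\qquad
|a_M(u,v)|\le(1+2C_D)\|\nabla u\|_{L^2(D)}\|\nabla v\|_{L^2(D)} .
\end{equation}

\subsection{Gluing of the inner region to the shell}

A solution of $L\psi=G\in L^2(\cD)$ is of class $H^2$ near $S$, where $L$ is
elliptic. As $\partial_\varphi$ is tangent to $S$, Green's formula and
Eq.~(\ref{split}) show that $\psi|_D\in\tilde\alpha+V$ satisfies
\begin{equation}\label{weak}
a_\infty(\psi,v)=-\int_DG\bar v-\sum_jw_j'(1)\overline{\hat v_j}
\qquad\text{for all }v\in V .
\end{equation}
Conversely, Eq.~(\ref{split}) extends any solution of Eq.~(\ref{weak}) to a
function in $H^1(A)$ with the same trace and radial derivative on $S$. The
result solves the problem on $\cD$.

The numerical solution $\psi_\bn$ is computed in three steps.
\begin{itemize}
\item[i.] Solve Eq.~(\ref{radial}) for each mode with $\ell\le M$.
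\item[ii.] Find $\psi_\bn|_D\in\tilde\alpha+V_p$ such that
\begin{equation}\label{weakn}
a_M(\psi_\bn,v)=-\int_DG\bar v-\sum_{\ell\le M}(w_j^N)'(1)\overline{\hat v_j}
\qquad\text{for all }v\in V_p .
\end{equation}
\item[iii.] On the shell set $u_j=\hat\psi_{\bn,j}E_j+w_j^N$ for $\ell\le M$,
and $u_j=0$ otherwise.
\end{itemize}
No iteration between the two regions is involved. Real data produce real
solutions, because reversing $m$ conjugates the mode equations. We measure
approximation error by
\begin{equation}\label{En}
\mathcal{E}_\bn^2=\min_{v\in\tilde\alpha+V_p}\|\psi-v\|^2_{H^1(D)}
+\sum_{\ell\le M}\min_{v\in U_N}\|w_j-v\|_{j,*}^2
+\sum_{\ell>M}\big(\nu|\hat\psi_j|^2+\|F_j\|^2\big).
\end{equation}

\begin{theorem}\label{thm:linear}
For every $G\in L^2(\cD)$ and $\tilde\alpha\in H^1(D)$ the linear problem has a
unique solution $\psi$. For every $\bn$ the discrete problem has a unique
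solution $\psi_\bn$. With $C$ depending only on $D$ and $\Omega$,
\begin{equation}\label{linest}
\|\psi\|_X+\|\psi_\bn\|_X\le C\big(\|(1+r)G\|_{L^2(\cD)}+\|\tilde\alpha\|_{H^1(D)}\big),
\qquad \|\psi-\psi_\bn\|_X\le C\mathcal{E}_\bn .
\end{equation}
Moreover, $\mathcal{E}_\bn\to0$ as $n\to\infty$.
\end{theorem}

\begin{proof}
By Eqs.~(\ref{controls}) and (\ref{radialest}), both $|w_j'(1)|$ and
$|(w_j^N)'(1)|$ are at most $2\|F_j\|$. Equation~(\ref{inner}) and the
Lax--Milgram lemma then give unique solutions of Eqs.~(\ref{weak}) and
(\ref{weakn}), with the stated bound on $D$. The bound on $A$ follows from
Lemma~\ref{lem:lift}, the trace inequality, and Eqs.~(\ref{split}) and
(\ref{radialest}).

Subtracting Eq.~(\ref{weak}) from Eq.~(\ref{weakn}), for $e\in V_p$ we have
\[
a_M(\psi_\bn-\psi,e)=\sum_{\ell\le M}(w_j-w_j^N)'(1)\overline{\hat e_j}
+\sum_{\ell>M}\big[w_j'(1)-\Lambda_j\hat\psi_j\big]\overline{\hat e_j}.
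\]
The right side is at most $C\mathcal{E}_\bn\|\nabla e\|_{L^2(D)}$ in modulus.
Take $e=\psi_\bn-v$, with $v$ the first minimizer in Eq.~(\ref{En}). Then
Eq.~(\ref{inner}) gives $\|\psi-\psi_\bn\|_{H^1(D)}\le C\mathcal{E}_\bn$. On the
shell the error in mode $j$ is
$(\hat\psi_j-\hat\psi_{\bn,j})E_j+w_j-w_j^N$ if $\ell\le M$, and $u_j$ if
$\ell>M$. The estimates just used for stability bound their total by
$C\mathcal{E}_\bn$.

The first term of Eq.~(\ref{En}) tends to zero by density, and the third is
the tail of a convergent series. Each summand of the second tends to zero,
since polynomials are dense in $U$. It is also bounded by
$\|w_j\|_{j,*}^2=\|F_j\|^2$, so dominated convergence applies.
\end{proof}

\subsection{Nonlinear model}

For fixed $\tilde\alpha$, write $\psi=\cT(G)$ and $\psi_\bn=\cT_\bn(G)$ for the
exact and numerical solutions just constructed. These maps are affine in $G$,
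and we denote their linear parts by $T$ and $T_\bn$. The nonlinear problem and
its discretization are
\begin{equation}\label{nonlin}
\psi=\cT\big(g-\eta h(\psi)\big),\qquad
\psi_\bn=\cT_\bn\big(g-\eta h(\psi_\bn)\big).
\end{equation}
The second is a finite system, with $O(n^d)$ unknowns when $p=M=N=n$. These
are the discrete equations of Theorem~\ref{thm:main}.

\section{Numerical analysis}

We first bound the condition numbers of the matrices in Sec.~\ref{sec:method},
and then examine the alternating iteration of Ref.~\cite{LP07}. The last three
subsections, which do not depend on the first two, prove
Theorem~\ref{thm:main}.

\subsection{Condition numbers}

Let $\mathsf{A}$ be the matrix of $a_M$ in a basis of $V_p$ which is
orthonormal for $\int_D\nabla u\cdot\nabla\bar v$. This amounts to
preconditioning by the Laplacian. Let $\mathsf{B}_j$ be the matrix of $b_j$ in
a basis of $U_N$ which is orthonormal for $\int s^2u'\bar v'\,ds$. Let
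$b^0$, $[\cdot]_0$, and $\mathsf{B}^0$ be the form, norm, and matrix obtained by
setting $k=\lambda=\tau=0$. Inversion of $\mathsf{B}^0$ is a discrete double
integration, the same for all modes. It plays the role of the integration
preconditioner in Refs.~\cite{CHHT,LP07}.

\begin{proposition}\label{prop:cond}
For all $p$, $M$, and $N$ the 2--norm condition numbers obey
\begin{equation}\label{cond}
\operatorname{cond}(\mathsf{A})\le\frac{1+2C_D}{1-\Omega^2},\qquad
\operatorname{cond}\big((\mathsf{B}^0)^{-1}\mathsf{B}_j\big)\le\big(4|k|R+8\nu^2\big)^2 .
\end{equation}
\end{proposition}

\begin{proof}
The first bound is Eq.~(\ref{inner}). For the second, let $\mathsf{C}$ be the
matrix of
\[
(b_j-b^0)(u,v)=-\int_\sigma^1(2\rmi ku'+\lambda u)s\bar v'\,ds
-\sigma^3\tau u(\sigma)\bar v'(\sigma).
\]
By Eqs.~(\ref{tau}), (\ref{hardy}), and (\ref{controls}), this form is bounded
by $\gamma\|su'\|\,[v]$, where $\gamma=2|k|R+3\lambda+\sqrt\lambda$ and $[v]$
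may be either $[v]_j$ or $[v]_0$. Equation~(\ref{coercive}) then shows that
$(\mathsf{B}^0)^{-1}\mathsf{C}$ and $\mathsf{B}_j^{-1}\mathsf{C}$ have norm at
most $2\gamma$. The preconditioned matrix is
$\mathsf{I}+(\mathsf{B}^0)^{-1}\mathsf{C}$, and its inverse is
$\mathsf{I}-\mathsf{B}_j^{-1}\mathsf{C}$. Finally,
$1+6\lambda+2\sqrt\lambda\le6\nu^2+2\nu-\frac12\le8\nu^2$.
\end{proof}

In 2d the radial estimates require only $m\ne0$, so we may compare with Tables
3 and 4 of Ref.~\cite{LP07}. These concern $m=2$ and $\Omega=0.1$ on the
intervals $[5,15]$ and $[5,150]$. The preconditioned tau matrices there have
condition numbers which grow with $N$, reaching $8.4\times10^{10}$ and
$9.0\times10^{7}$ at $N=512$. In our units these cases are $k=1$, $\nu=2$, and
$R=3$ or $30$. For our matrices Eq.~(\ref{cond}) gives the upper bounds $1936$
and $23104$ at every $N$.

\subsection{Iteration between the elliptic region and outer shell}

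Lau and Price also alternate between Dirichlet solves on two overlapping
regions, and they find this iteration stable in practice. Our method does not
need it, but we can show that it converges when the subproblems are solved
exactly. Let $\mathcal{O}$ be a Lipschitz domain with
$\{r\le1\}\subset\mathcal{O}\subset\{r<b\}$, where $b<1/\Omega$. The square
used in the 2d experiment of Ref.~\cite{LP07} is an example. Given data on
$S$, one solves on $A$. The resulting values on $\partial\mathcal{O}$ are used
for a solve on $\mathcal{O}\setminus O$, which supplies new data on $S$.

\begin{proposition}\label{prop:schwarz}
For the linear HRWE with exact outgoing conditions, this iteration converges
geometrically in $H^{1/2}(S)$ from any initial data.
\end{proposition}

\begin{proof}
Let $x$ and $x_+$ be successive errors on $S$. Let
$\langle\mathsf{S}x,x\rangle$ be the minimum of
$\int(|\nabla v|^2-\Omega^2|\partial_\varphi v|^2)$ over $D$, subject to $v=x$
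on $S$ and $v=0$ on $\partial O$. Define $\mathsf{K}$ in the same way on
$\mathcal{O}\cap\{r>1\}$ and $\mathsf{K}_b$ on $\{1<r<b\}$, with $v=0$ on the
outer boundary. All three are Hermitian forms equivalent to the squared
$H^{1/2}(S)$ norm. Extension by zero shows that $\mathsf{K}\ge\mathsf{K}_b$.

On $S$ the inner error has radial derivative $\mathsf{S}x_+$, and the outer
error has radial derivative $\Lambda x$, where
$\Lambda=\operatorname{diag}(\Lambda_j)$. Their difference vanishes on
$\partial\mathcal{O}$, so $\mathsf{S}x_+-\Lambda x=-\mathsf{K}(x_+-x)$. That is,
\begin{equation}\label{schwarz}
(\mathsf{S}+\mathsf{K})x_+=(\mathsf{K}+\Lambda)x .
\end{equation}

Let $y_1,y_2$ solve the homogeneous Eq.~(\ref{moder}) with Cauchy data $(1,0)$
and $(0,1)$ at $r=1$. Since $\mu r^{-2}\ge k^2$ on $[1,b]$, we have
$y_1(b)\ge1$ and $y_2(b)>0$. The operator $\mathsf{K}_b$ is diagonal, with
entries $K_j=y_1(b)/y_2(b)$. The outgoing mode $y_1+\Lambda_jy_2$ has
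decreasing modulus, whence $|K_j+\Lambda_j|\le1/y_2(b)\le K_j$. Using
$(\mathsf{S}+\mathsf{K})^{-1}\le\mathsf{K}^{-1}\le\mathsf{K}_b^{-1}$ in
Eq.~(\ref{schwarz}), we obtain
\begin{align*}
\langle(\mathsf{S}+\mathsf{K})x_+,x_+\rangle
&\le\langle\mathsf{K}x,x\rangle+2\re\langle\Lambda x,x\rangle
+\langle\Lambda x,\mathsf{K}_b^{-1}\Lambda x\rangle\\
&=\langle\mathsf{K}x,x\rangle+\sum_j\frac{|K_j+\Lambda_j|^2-K_j^2}{K_j}|x_j|^2
\le\langle\mathsf{K}x,x\rangle .
\end{align*}
Since $\mathsf{S}\ge c\mathsf{K}$ for some $c>0$, the iteration is a strict
contraction in the norm defined by $\mathsf{S}+\mathsf{K}$.
\end{proof}

\subsection{Analyticity across the light cylinder}\label{sec:analytic}

From here on, constants may depend on $R$ and on the data. We use the
following special case of Morrey's theorem \cite{Morrey}, combined with
standard elliptic regularity. Suppose a bounded, vector--valued $H^1$ function
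satisfies $\mathcal{P}\mathbf{u}=\mathbf{f}(\mathbf{x},\mathbf{u})$, where
$\mathcal{P}$ is a scalar second--order elliptic operator with real analytic
coefficients and $\mathbf{f}$ is analytic. Then $\mathbf{u}$ is analytic in the
interior, and up to any analytic part of the boundary on which its values are
analytic. Since $L$ is not elliptic on $A$, further argument is needed there.

For functions on $A$ we use the norm
\[
\|f\|_Z^2=\sum_j\int_1^R\big(|\partial_r^2f_j|^2+(\ell+1)^2|\partial_rf_j|^2
+(\ell+1)^4|f_j|^2\big)dr,
\]
with the sum over all harmonics regardless of parity. It is equivalent to the
$H^2(A)$ norm. As $d\le3$, it follows that
$\|f_1f_2\|_Z\le C\|f_1\|_Z\|f_2\|_Z$. Equation~(\ref{split}) bounds $\psi_j$
and $\partial_r\psi_j$, and Eq.~(\ref{moder}) then bounds
$\partial_r^2\psi_j$. Together they give
\begin{equation}\label{H2mode}
\|\psi_jY_j\|_Z\le C\big(\nu^{3/2}|\hat\psi_j|+\nu\|G_j\|_{L^2(1,R)}\big).
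\end{equation}
Elliptic regularity controls the $H^2$ norm on $\cD\cap\{r<b\}$ for
$1<b<1/\Omega$, and hence the trace in $H^{3/2}(S)$. Summing
Eq.~(\ref{H2mode}), we find that
\begin{equation}\label{H1H2}
T:H^1(\cD)\to H^2(\cD)\quad\text{is bounded.}
\end{equation}

\begin{lemma}\label{lem:shell}
Let $\eta$ be real. Let a real $\psi\in H^1(A)$ satisfy Eq.~(\ref{hrwe}) in $A$
and the outer condition. If $g$ is analytic on $\overline{A}$ and $\psi|_S$ is
analytic, then $\psi$ is analytic on $\overline{A}$.
\end{lemma}

\begin{proof}
We first prove analyticity in the angles, by the method of majorants. As
$G=g-\eta h(\psi)$ lies in $H^1(A)$, Eq.~(\ref{H2mode}) gives $\psi\in H^2(A)$.
Let $\Gamma_i$ be the generators of rotations, one in 2d and three in 3d. They
are skew--adjoint and preserve $\ell$, and $-\sum_i\Gamma_i^2$ acts on degree
$\ell$ as $\mu$. Therefore
\[
\|f\|_{(q)}^2\equiv\sum_{i_1,\dots,i_q}\|\Gamma_{i_1}\cdots\Gamma_{i_q}f\|_Z^2
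=\sum_j\mu^q\|f_jY_j\|_Z^2 .
\]
Put $\beta_q=\|\psi\|_{(q)}$. We square Eq.~(\ref{H2mode}), multiply by
$\mu^{q+1}$, and sum. Since $\mu\nu^2\le(\ell+1)^4$, and since $g$ and
$\psi|_S$ are analytic,
\begin{equation}\label{gain}
\beta_{q+1}\le C^{q+1}q!+C\|h(\psi)\|_{(q)},\qquad q\ge0 .
\end{equation}

The chain rule expresses $\Gamma_{i_1}\cdots\Gamma_{i_q}h(\psi)$ as
$\sum_\pi h^{(|\pi|)}(\psi)\prod_{B\in\pi}\Gamma_B\psi$. Here $\pi$ runs over
the partitions of $\{1,\dots,q\}$, and $\Gamma_B$ is the ordered product of the
generators labeled by the block $B$. We have
$\|h^{(i)}(\psi)\|_Z\le C^{i+1}i!$, because $h$ is analytic and
$\psi\in H^2\subset L^\infty\cap W^{1,4}$. Equation~(\ref{gain}) and the product
inequality thus show inductively that every $\beta_q$ is finite, and that for
some $K$
\[
\beta_{q+1}\le K^{q+1}q!+\sum_\pi K^{|\pi|+1}|\pi|!\prod_{B\in\pi}\beta_{|B|} .
\]
The same recursion holds with equality for the derivatives $y^{(q)}(0)$ of the
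solution of
\[
\frac{dy}{dt}=\frac{K}{1-Kt}+\frac{K}{1-Ky},\qquad y(0)=0 .
\]
This solution is analytic at $t=0$. Hence
$\beta_q\le y^{(q)}(0)\le C^{q+1}q!$ for $q\ge1$. Choosing $q$ proportional to
$\ell$ gives $\|\psi_jY_j\|_Z\le Ce^{-c\ell}$.

We may now rotate through a complex angle. The series
$\Psi(z)=\sum_je^{\rmi mz}\psi_jY_j$ is holomorphic near $z=0$, with values in
$H^2(A)\subset C(\overline{A})$. Let $g^z$ denote $g$ with $\varphi$ replaced by
$\varphi+z$. For real $z$,
\[
\nabla^2\Psi-\Omega^2\partial_z^2\Psi+\eta h(\Psi)=g^z,
\]
and by analytic continuation this holds for all small complex $z$. With
$z=\rmi t$ it becomes
\begin{equation}\label{wick}
\big(\nabla^2+\Omega^2\partial_t^2\big)\Psi=g^{\rmi t}-\eta h(\Psi)
\qquad\text{on }A\times(-t_0,t_0).
\end{equation}
This is an analytic \emph{elliptic} system for the real and imaginary parts of
$\Psi$. Its boundary values at $r=1$ and $r=R$ are analytic in the angles and
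in $t$, owing to the exponential decay of their harmonic coefficients.
Morrey's theorem applies, and we conclude by setting $t=0$.
\end{proof}

Now let $\psi$ solve the full problem with analytic $g$ and $\alpha$, and with
any real $\eta$. Since $|h(\psi)|\le|\psi|$, elliptic regularity shows that
$\psi$ is $H^2$, and so bounded, on $\cD\cap\{r<b\}$ for each $b<1/\Omega$. By
Morrey's theorem it is analytic on $\overline{D}$ and across $S$.
Lemma~\ref{lem:shell} then shows that \emph{every solution is analytic on
$\overline{\cD}$}.

\subsection{Linear mixed problem on two center domain}

Take $G$ and $\alpha$ analytic, so that $\psi=\cT(G)$ is analytic. The first
term of Eq.~(\ref{En}) is then $O(e^{-cp})$, and the third is $O(e^{-cM})$.

For the second term, note that through Eq.~(\ref{subst}) the $w_j$ represent
the solution on $A$ with source $G$ and zero trace on $S$. This solution is
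analytic by Lemma~\ref{lem:shell} with $\eta=0$. Apart from a power of $r$,
Eq.~(\ref{subst}) is the analytic change of variables
$(r,\varphi)\mapsto(1/r,\varphi+\Omega(r-1))$. So $w=\sum_jw_jY_j$ is analytic on
$[\sigma,1]\times S$. As a function of $s$ with values in $H^2(S)$, it is
holomorphic near $[\sigma,1]$. Let $v$ be its Chebyshev series truncated at
degree $N$, minus the value of that truncation at $s=1$. Then $v_j\in U_N$, and
\[
\sum_j\|w_j-v_j\|_{j,*}^2\le C\sum_j\nu^4\|w_j-v_j\|^2_{H^2(\sigma,1)}\le Ce^{-cN}.
\]
Theorem~\ref{thm:linear} now gives, for every $\bn$,
\begin{equation}\label{linexp}
\|\cT(G)-\cT_\bn(G)\|_X\le Ce^{-cn},
\end{equation}
with $C$ and $c>0$ depending on $G$. This proves Theorem~\ref{thm:main} for
$\eta=0$. If $G=0$ and the outer condition is exact, then $\mathcal{E}_\bn$ does
not depend on $R$. In that case $C$ and $c$ are independent of $R$ as well.

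\subsection{Nonlinear mixed problem on two center domain}

We now work with real functions, and write $\|\cdot\|_{L^2}$ for the norm of
$L^2=L^2(\cD)$. The embeddings of $X$ into $L^2$ and $L^4$ are compact. By
Theorem~\ref{thm:linear}, the operators $T,T_\bn:L^2\to X$ have a common bound
$C_0$, and $T_\bn G\to TG$ for each $G$.

\subsubsection{Existence of exact and discrete solutions}

Viewed as operators on $X$, the maps $T$ and $T_\bn$ are compact, and
$T_\bn\to T$ in norm. Let $\Sigma$ be the set of real $\eta$ for which
$I+\eta T$ is not invertible on $X$. It excludes $0$ and has no finite
accumulation point. It consists of those $\eta$ for which $L\phi+\eta\phi=0$
has a nonzero solution with homogeneous boundary conditions.

Suppose $\Omega\le\frac12$ and $\eta=-\kappa^2$. For any solution $\phi$ of this
homogeneous problem, Green's formula and Lemma~\ref{lem:sign} give
\[
a(\phi,\phi)+\kappa^2\|\phi\|^2_{L^2(D)}
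=\sum_j\re\big(\bar\phi_j\,\partial_r\phi_j\big)\big|_{r=1}\le0 .
\]
So $\phi=0$ in $D$. Its modes then have zero Cauchy data at $r=1$, and $\phi=0$
in $A$ as well. Thus $\Sigma\subset(0,\infty)$ when $\Omega\le\frac12$.

Fix $\eta\notin\Sigma$. Write $h(\psi)=\psi+h_1(\psi)$, where
$h_1(\psi)=-\psi_0^4\psi/(\psi^4+\psi_0^4)$ is bounded and Lipschitz. The first
equation in (\ref{nonlin}) is equivalent to
\[
\psi=(I+\eta T)^{-1}\big[\cT(g)-\eta Th_1(\psi)\big].
\]
The right side is a continuous, compact map of $X$ with bounded range. By
Schauder's theorem it has a fixed point. With Sec.~\ref{sec:analytic}, this
proves part (i) of Theorem~\ref{thm:main}.

For $n$ at least some $n_0$, the inverses $(I+\eta T_\bn)^{-1}$ exist and are
uniformly bounded. The same argument then produces discrete solutions. It also
bounds all exact solutions, and all discrete solutions with $n\ge n_0$,
uniformly in $X$. We choose $\rho$ so that $\|\eta h(\psi)\|_{L^2}\le\rho$ for
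all of them.

\subsubsection{Reduction to finitely many unknowns}

Let $\mathcal{B}$ be the closed ball about $0$ in $X$ of radius
\[
\rho_1=\sup_\bn\|\cT_\bn(g)\|_X+C_0(\rho+2)+2 .
\]
The supremum also bounds the limit $\|\cT(g)\|_X$. Since $h'$ is Lipschitz and
$X\subset L^4$ compactly, the set
$\{h'(\psi)\phi:\psi\in\mathcal{B},\ \|\phi\|_X\le1\}$ is precompact in $L^2$.
Let $\Pi$ be the orthogonal projection of $L^2$ onto the Cartesian polynomials
up to some fixed degree (the odd ones in 2d). If that degree is large enough,
\begin{equation}\label{small}
C_0\big\|\eta(I-\Pi)[h'(\psi)\phi]\big\|_{L^2}\le\rho_1^{-1}\|\phi\|_X
\qquad(\psi\in\mathcal{B},\ \phi\in X).
\end{equation}
Integrating along segments, we see that $C_0\eta(I-\Pi)h$ maps $\mathcal{B}$
into $L^2$ with Lipschitz constant $\rho_1^{-1}\le\frac12$. As $h(0)=0$, its
values have norm at most 1.

Let $\Xi$ be the open ball of radius $\rho+2$ about $0$ in the
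finite--dimensional range of $\Pi$. Let $\Xi'\subset\Xi$ be the closed ball of
radius $\rho+1$. For $\xi\in\Xi$ consider the map
\begin{equation}\label{aux}
\psi\mapsto\cT\big(g-\xi-\eta(I-\Pi)h(\psi)\big)
\end{equation}
and its analogue with $\cT_\bn$. Each is a contraction, with factor at most
$\frac12$, of $\mathcal{B}$ into its interior. Their fixed points $\psi(\xi)$
and $\psi_\bn(\xi)$ are Lipschitz in $\xi$ with constant $2C_0$. Define
\begin{equation}
f(\xi)=\xi-\eta\Pi h(\psi(\xi)),\qquad
f_\bn(\xi)=\xi-\eta\Pi h(\psi_\bn(\xi)).
\end{equation}
If $f(\xi)=0$, then $\psi(\xi)$ is an exact solution. Conversely, any exact
solution $\psi$ lies in $\mathcal{B}$ by Eq.~(\ref{nonlin}). It equals
$\psi(\xi)$ for $\xi=\eta\Pi h(\psi)$, which is a zero of $f$ with
$\|\xi\|_{L^2}\le\rho$. For $n\ge n_0$ the discrete solutions are related to
$f_\bn$ in the same way.

We claim that $\xi\mapsto\psi(\xi)$ is analytic with values in $H^2(\cD)$. The
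function $\psi(\xi)$ solves Eq.~(\ref{hrwe}) with $g$ replaced by $g-f(\xi)$,
and $f(\xi)$ is a polynomial. So $\psi(\xi)$ is analytic on $\overline{\cD}$,
and in particular it lies in $H^2$. The rational function $h$ has no real
poles, and therefore acts analytically on the real Banach algebra $H^2$. By
Eq.~(\ref{H1H2}), the map (\ref{aux}) is analytic from $\Xi\times H^2$ to
$H^2$, and its derivative in $\psi$ is compact. At $\psi(\xi)$ that derivative
has norm at most $\frac12$ on $X$, so 1 is not an eigenvalue. The analytic
implicit function theorem, along with uniqueness in $\mathcal{B}$, proves the
claim. In particular, $f$ is analytic on $\Xi$.

\subsubsection{Uniform error estimate for the reduced problem}

Put $G(\xi)=g-\xi-\eta(I-\Pi)h(\psi(\xi))$ and
$e_\bn(\xi)=\cT(G(\xi))-\cT_\bn(G(\xi))$. The contraction property gives
\begin{equation}\label{contr}
\|\psi(\xi)-\psi_\bn(\xi)\|_X\le2\|e_\bn(\xi)\|_X .
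\end{equation}
Each $G(\xi)$ is analytic on $\overline{\cD}$, so Eq.~(\ref{linexp}) applies to
it. The constants might depend on $\xi$, and we now remove this dependence.

The closed sets
\[
\{\xi\in\Xi':\|e_\bn(\xi)\|_X\le qe^{-n/q}\text{ for all }\bn\},\qquad q=1,2,\dots,
\]
cover $\Xi'$. By Baire's theorem one of them contains a ball, centered at
$\xi_0$, say. The analytic map $\xi\mapsto G(\xi)\in L^2$ extends to a bounded
holomorphic map on a complex neighborhood of $\Xi'$. Hence the functions
\[
z\mapsto e_\bn\big(\xi_0+z(\xi-\xi_0)\big),\qquad \xi\in\Xi',
\]
are holomorphic and uniformly bounded on a fixed complex neighborhood of
$[0,1]$. On a fixed interval $[0,\delta]$ their norms are at most $qe^{-n/q}$.
The two--constants theorem bounds their norms at $z=1$ by
$C(qe^{-n/q})^\omega$. Here $\omega>0$ is the harmonic measure of $[0,\delta]$
seen from $z=1$, which depends on neither $\xi$ nor $\bn$. From
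Eq.~(\ref{contr}) we conclude that
\begin{equation}\label{uniform}
\sup_{\xi\in\Xi'}\Big(\|\psi(\xi)-\psi_\bn(\xi)\|_X
+\|f(\xi)-f_\bn(\xi)\|_{L^2}\Big)\le Ce^{-cn}.
\end{equation}

\subsubsection{Convergence of the discrete solutions}

The \L ojasiewicz inequality \cite{Loj} reads as follows. Let $f$ be real
analytic on an open subset of a Euclidean space, with nonempty zero set
$\mathcal{Z}$. Then for each compact subset there are $C,\vartheta>0$ such that
$\operatorname{dist}(\xi,\mathcal{Z})\le C|f(\xi)|^\vartheta$ on that subset.
For vector--valued $f$ one applies the scalar statement to $|f|^2$.

Our $f$ has a zero by part (i). Let $\psi_\bn=\psi_\bn(\xi_\bn)$ be any discrete
solution with $n\ge n_0$, so that $\xi_\bn\in\Xi'$ and $f_\bn(\xi_\bn)=0$. By
Eq.~(\ref{uniform}), $\|f(\xi_\bn)\|_{L^2}\le Ce^{-cn}$. There is therefore a
zero $\xi_*$ of $f$ with $\|\xi_\bn-\xi_*\|_{L^2}\le Ce^{-c\vartheta n}$. The
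exact solution $\psi(\xi_*)$ satisfies
\[
\|\psi_\bn-\psi(\xi_*)\|_X
\le\|\psi_\bn(\xi_\bn)-\psi(\xi_\bn)\|_X+2C_0\|\xi_\bn-\xi_*\|_{L^2}
\le Ce^{-c\min(1,\vartheta)n}.
\]
This proves part (ii).

For part (iii), let $\psi=\psi(\xi_*)$ be nondegenerate, and let $J$ be the
derivative of $f$ at $\xi_*$. Suppose $J\zeta=0$, and let $\phi$ be the
derivative of $\psi(\xi)$ at $\xi_*$ in the direction $\zeta$. Then
\[
\zeta=\eta\Pi[h'(\psi)\phi],\qquad
\phi=-T\big(\zeta+\eta(I-\Pi)[h'(\psi)\phi]\big)=-\eta T[h'(\psi)\phi].
\]
Nondegeneracy gives $\phi=0$, and hence $\zeta=0$. So $J$ is invertible. By
Taylor's theorem and Eq.~(\ref{uniform}), for $\xi$ near $\xi_*$,
\[
\|\xi-J^{-1}f_\bn(\xi)-\xi_*\|_{L^2}\le C\|\xi-\xi_*\|_{L^2}^2+Ce^{-cn}.
\]
For large $n$ the continuous map $\xi\mapsto\xi-J^{-1}f_\bn(\xi)$ thus takes the
closed ball of radius $2Ce^{-cn}$ about $\xi_*$ into itself. Brouwer's theorem
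gives a zero of $f_\bn$ in that ball. By Eq.~(\ref{uniform}) the corresponding
discrete solution obeys Eq.~(\ref{mainest}). This completes the proof of
Theorem~\ref{thm:main}. \qed

\section{Summary, conclusions, and outlook}

We have given a multidomain spectral method for the 2d and 3d HRWE on a two
center domain, and proved that it converges exponentially for both the linear
equation and the nonlinear scalar model. Three features of the HRWE are
responsible. (i) Seen from a sphere inside the light cylinder, the wave zone
acts as a boundary operator whose real part has the favorable sign. The inner
problem is therefore coercive. (ii) With the outgoing phase removed and the
radial equation tested against $sv'$, the rotation contributes only an
imaginary term. The shell is therefore stable at any resolution. (iii) The
solution operator gains one derivative, which is enough for analyticity in the
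angles. Rotation through an imaginary angle then makes the equation elliptic.

The results have definite limits. They are theoretical, and we have not
implemented the method or analyzed quadrature and rounding errors.
Theorem~\ref{thm:main} concerns the scheme of Sec.~\ref{sec:method}, and not the
overlapping tau discretization of Refs.~\cite{LP07,LP12}. For that approach
Proposition~\ref{prop:schwarz} establishes only the convergence of the
underlying iteration. In the nonlinear case $C$, $c$, and $n_0$ are not
explicit and may depend on $R$. We make no existence claim for
$\eta\in\Sigma$. Nor do we know whether the restriction $\Omega\le\frac12$ can
be removed for the Sommerfeld condition, or for the inclusion
$\Sigma\subset(0,\infty)$.

In the post--Minkowski form of the PSW approximation, each component of the
field obeys a copy of the HRWE \cite{LP12}. With the boundary conditions
considered here, Theorem~\ref{thm:linear} and Proposition~\ref{prop:cond} apply
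to each linear solve. The nonlinear terms in that formalism contain first
derivatives, however. They use up the single derivative gained by $T$, so the
compactness argument given here would need a replacement.

\end{document}
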